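\documentclass{amsart}
\usepackage{amssymb, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\H}{\operatorname{H}}

\begin{document}

\title{Plane curves, fields of moduli and the Frattini argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of G.~Bresciani: in characteristic $0$, a cycle in $\PP^2$ with finite automorphism group is defined over an extension of degree at most $3$ of its field of moduli, and for a smooth curve the degree of the extension can be taken to divide the degree of the curve. In particular, a smooth complex plane curve of odd degree which is isomorphic to its conjugate has a real equation.

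The proof uses no stacks, no quotient singularities and no classification of finite subgroups of $\PGL_3$. It also shows that smoothness can be weakened to the absence of lines among the components.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $k$ is a field of characteristic $0$, $K$ is an algebraic closure of $k$, and $\Gamma=\gal(K/k)$. A curve $C\subset\PP^2_K$ has many equations, since we are free to change coordinates.

\begin{question*}
How small can we make the field generated over $k$ by the coefficients of an equation of $C$?
\end{question*}

\subsection*{Fields of moduli}

Suppose that $C$ is smooth. The elements $\sigma\in\Gamma$ with $\sigma(C)\simeq C$ form an open subgroup, whose fixed field $k_C$ is the \emph{field of moduli} of $C$. Every field as in the question contains $k_C$, so the problem is to measure how far beyond $k_C$ one has to go.

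\subsection*{Known results}

Cubics have a Weierstrass equation over $k(j)$. In higher degree the field of moduli may not be enough: there are examples due to B.~Huggins \cite{huggins}, and a quartic due to M.~Artebani and S.~Quispe \cite{AQ}. Huggins also restricted the automorphism groups that such examples can have. G.~Bresciani then proved the following two results \cite[Theorems 1.1 and 1.2]{B1}; see also \cite{B2}.

\begin{theorem}[Bresciani]\label{thm:no6}
If $C\subset\PP^2_K$ is a smooth curve of degree coprime to $6$, then in suitable coordinates $C$ has an equation with coefficients in $k_C$.
\end{theorem}

\begin{theorem}[Bresciani]\label{thm:real}
For a smooth curve $C\subset\PP^2_\CC$ of odd degree, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item In suitable coordinates, $C$ has a real equation.
\item There are an equation $F$ of $C$ and a matrix $g\in\GL_3(\CC)$ with $F\circ g=\bar F$.
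\item $C$ is isomorphic to $\bar C$ as an abstract curve.
\end{enumerate}
\end{theorem}

He deduces both from a theorem about cycles \cite[Theorem 1.3]{B1}. Its proof goes through the list of finite subgroups of $\PGL_3$, using residual gerbes \cite{BV}, a Lang--Nishimura theorem for stacks, and the arithmetic of quotient surface singularities. In 2026, Bresciani and T.~Yang observed that no elementary proof of Theorem~\ref{thm:real} was known \cite[\S 1]{BY}.

\subsection*{New results}

We give an elementary proof of the theorem about cycles, in a somewhat stronger form. For a cycle $Z$ on $\PP^2_K$, let $\aut(\PP^2_K,Z)$ be its stabilizer in $\PGL_3(K)$. Let $k_Z$ be the fixed field of the group of those $\sigma\in\Gamma$ for which $\sigma(Z)$ is projectively equivalent to $Z$.

\begin{theorem}\label{thm:main}
Let $Z$ be a cycle on $\PP^2_K$ with $\aut(\PP^2_K,Z)$ finite. There is an extension $k'/k_Z$ of degree at most $3$ such that $Z$ is projectively equivalent to the base change of a cycle on $\PP^2_{k'}$.

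If $Z$ is a curve of degree $d$ which contains no line, we can require in addition that $[k':k_Z]$ divides $d$.
\end{theorem}

In \cite{B1} the last assertion is proved for smooth curves. Here the curve may be singular, reducible or non-reduced. The condition on lines cannot be dropped, see Remark~\ref{rmk:lines}.

Bresciani's route also determines which finite groups can obstruct descent \cite[Theorem 1.6]{B1}. We neither use nor reprove that list.

\subsection*{A remark about the proof}

The semilinear automorphisms of $\PP^2_K$ preserving $Z$ form an extension $E$ of $\gal(K/k_Z)$ by $\aut(\PP^2_K,Z)$. To descend $Z$ we do not need all of $E$: any subgroup which still surjects onto the Galois group will do. We choose a minimal one. By the Frattini argument, the Sylow subgroups of its kernel are normal, and this quickly leaves three possibilities: the kernel is trivial, there is an invariant line, or there is an invariant triangle. Each is settled by Hilbert's Theorem 90 and basic Galois cohomology. Over $\RR$ the whole argument takes a few lines, see Remark~\ref{rmk:real}.

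Passing to a minimal subgroup is the standard way to produce Frattini covers \cite[Chapter 22]{FJ}. We have not seen it applied to this problem, and it is what removes the classification. Several other ingredients are borrowed.
\begin{itemize}
\item Descent by semilinear automorphisms goes back to A.~Weil \cite{weil}, and descending the quotient of a curve to P.~D\`ebes and M.~Emsalem \cite{DE}.
\item Divisors of odd degree on a quotient of genus $0$ are used in \cite{AQ} and \cite{B1}. Restriction and corestriction along a cubic extension are used in \cite{B1}.
\item The Brauer--Severi surface attached to a plane curve is studied in \cite{RX,BBL}.
\item The eigenspaces of a characteristic diagonalizable subgroup, obtained from Jordan's theorem, are used in \cite{B3} to get non-optimal bounds in all dimensions.
\item Lemma~\ref{lem:flag} replaces the Lang--Nishimura theorem. Its main step is a concrete version of the fact that a gerbe with a faithful line bundle is neutral, see \cite[\S 2]{BY}.
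\end{itemize}

\subsection*{Notations and conventions}

A \emph{curve} in $\PP^2_K$ is a non-zero effective divisor. Extensions of $k$ are finite and contained in $K$, and for such an extension $l$ we put $\Gamma_l=\gal(K/l)$. The group of $m$-th roots of unity in $K$ is $\mu_m$. Cocycles are continuous, and ``Hilbert 90'' refers to the triviality of $\H^1(\Gamma_l,\GL_n(K))$.

\section{Semilinear groups}

\subsection{Twisted actions}

A cocycle $\sigma\mapsto g_\sigma$ from $\Gamma_l$ to $\PGL_n(K)$ defines a \emph{twisted action} $x\mapsto g_\sigma\sigma(x)$ of $\Gamma_l$ on $\PP^{n-1}_K$. We call it \emph{standard over $l'\supset l$} if, after a change of coordinates, $\Gamma_{l'}$ acts in the usual way. Twisted actions correspond to Brauer--Severi varieties over $l$, and to central simple $l$-algebras of degree $n$ \cite[Chapters 2 and 5]{GS}. The following facts are classical.

\begin{lemma}\label{lem:BS}
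A twisted action of $\Gamma_l$ on $\PP^{n-1}_K$ is standard
\begin{enumerate}[(a)]
\item over some extension of $l$ of degree dividing $n$;
\item over $l$, if it has a fixed point;
\item over $l$, if it preserves an effective divisor of degree $d$ coprime to $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A central simple algebra is split by an extension whose degree is its index \cite[\S 4.5]{GS}, and this gives (a). Part (b) is Ch\^atelet's theorem \cite[Theorem 5.1.3]{GS}.

For (c), lift the $g_\sigma$ to matrices, in a locally constant way. Then $g_\sigma\sigma(g_\tau)=c_{\sigma,\tau}g_{\sigma\tau}$ for a $2$-cocycle $c$ with values in $K^*$. Taking determinants shows that $c^n$ is a coboundary. Acting on an equation of the divisor shows that $c^d$ is a coboundary. So $c$ is a coboundary, the lifts can be rescaled to form a cocycle, and Hilbert 90 applies.
\end{proof}

\subsection{Admissible subgroups}

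Let $\Pi=\PGL_3(K)\rtimes\Gamma$, with the product of the discrete topology and the Krull topology. We write its elements as $g\sigma$, and they act on $\PP^2_K$ by $x\mapsto g\sigma(x)$. Points, cycles and matrices are defined over finite extensions of $k$, so all the actions considered below have open stabilizers.

\begin{definition}
A subgroup $E\subset\Pi$ is \emph{admissible} if it is open and its \emph{kernel} $G=E\cap\PGL_3(K)$ is finite. In this case $E$ is profinite and its image in $\Gamma$ is $\Gamma_l$ for some $l$; we say that $E$ \emph{lies over} $l$.

We say that $E$ \emph{splits over} $l'$ if it contains $h\Gamma_{l'}h^{-1}$ for some $h\in\PGL_3(K)$, and that $E$ is \emph{minimal} if no proper open subgroup of $E$ has the same image in $\Gamma$.
\end{definition}

These notions do not depend on the coordinates. Every admissible group contains a minimal one with the same image: among its open subgroups with that image, take one whose kernel has least order. If $G=1$, then $E$ is the same thing as a twisted action of $\Gamma_l$, and it splits over $l'$ exactly when this action is standard over $l'$.

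Here is the Frattini argument in the form we need.

\begin{lemma}\label{lem:frattini}
Let $E$ be a minimal admissible group with kernel $G$, acting on a set with open stabilizers. Every $G$-orbit which is stable under $E$ consists of one point.
\end{lemma}

\begin{proof}
Let $x$ be a point of the orbit and $E_x$ its stabilizer. From $Ex=Gx$ we get $E=GE_x$. Thus $E_x$ has the same image in $\Gamma$ as $E$, and so $E_x=E$.
\end{proof}

\subsection{Showing that a group splits}

\begin{lemma}\label{lem:flag}
Let $E$ be an admissible group over $l$ with kernel $G$. If $E$ stabilizes a line $L$ and a $G$-orbit in $L$, then $E$ splits over $l$.
\end{lemma}

\begin{proof}
The stabilizer of a point $p$ of the orbit still lies over $l$. Replacing $E$ by a minimal subgroup of this stabilizer, we may assume that $E$ is minimal and fixes $p\in L$. Choose coordinates with $p=(1:0:0)$ and $L=\{z=0\}$. Each element of $E$ is then $g\sigma$ with $g$ upper triangular, and we normalize $g$ by $g_{33}=1$.

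Fix $i\in\{1,2\}$ and let $E$ act on $K^*$ by $t\mapsto g_{ii}\sigma(t)$. The group $G$ acts by multiplication, with image $\mu_m$ for some $m$. Hence $g_{ii}^m$ depends only on $\sigma$, and it defines a cocycle $\Gamma_l\to K^*$. By Hilbert 90, there is $u\in K^*$ such that $g_{ii}^m\sigma(u)=u$ for all $g\sigma\in E$. The $m$-th roots of $u$ form a $G$-orbit which is stable under $E$, so $m=1$ by Lemma~\ref{lem:frattini}.

The elements of $G$ are therefore unipotent and of finite order, so $G=1$. Since $E$ fixes $p$, it splits over $l$ by Lemma~\ref{lem:BS}(b).
\end{proof}

\section{Minimal subgroups}

The next proposition takes the place of the list of finite subgroups of $\PGL_3$.

\begin{proposition}\label{prop:minimal}
Let $E$ be a minimal admissible group with kernel $G\neq1$. Then either $E$ stabilizes a line, or $E$ permutes transitively three non-collinear points, each of which is fixed by $G$.
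\end{proposition}

\begin{proof}
Choose a prime $r$ dividing $|G|$. The group $E$ acts by conjugation on the Sylow $r$-subgroups of $G$, and these form one $G$-orbit. By Lemma~\ref{lem:frattini} there is only one of them. Its center $A\subset G$ is a non-trivial abelian normal subgroup of $E$.

We claim that the lifts to $\GL_3(K)$ of the elements of $A$ commute. Otherwise there are two lifts $a,b$ with $ab=\omega ba$ for a scalar $\omega\neq1$, and $\omega^3=1$ by taking determinants. Let $v$ be an eigenvector of $a$. The vectors $v_i=b^iv$ for $i=0,1,2$ are eigenvectors of $a$ with distinct eigenvalues, and after rescaling $a$ and $b$ we have
\[av_i=\omega^iv_i,\qquad bv_i=v_{i+1}\qquad(i\bmod 3).\]
A matrix commuting with $a$ and $b$ is scalar. Taking commutators with $a$ and $b$ thus embeds the centralizer of $A$ in $\PGL_3(K)$ into $\mu_3^2$. As the classes of $a$ and $b$ already generate a group of order $9$, they generate $A$, and $A$ is its own centralizer.

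Now consider the set
\[X=\{j\in\PGL_3(K)\mid jcj^{-1}=c^{-1}\text{ for all }c\in A\}.\]
It contains the map $v_i\mapsto v_{-i}$, so it is a coset of the centralizer $A$ and has $9$ elements. It is stable under conjugation by $E$, because $A$ is normal. For $c\in A$ and $j\in X$ we have $cjc^{-1}=c^2j$, so $A$ acts transitively on $X$, and hence so does $G$. This contradicts Lemma~\ref{lem:frattini} and proves the claim.

Each lift has a scalar power, so the lifts are simultaneously diagonalizable. Since $A\neq1$, its fixed locus in $\PP^2_K$ consists either of a line and a point, or of three non-collinear points. This locus is stable under $E$. In the first case, $E$ stabilizes the line. In the second, if $E$ is not transitive on the three points, it fixes one of them and stabilizes the line through the other two. If $E$ is transitive, the orbits of the normal subgroup $G$ on the three points all have the same size. This size is not $3$ by Lemma~\ref{lem:frattini}, so it is $1$.
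\end{proof}

\section{Splitting admissible subgroups}

\begin{theorem}\label{thm:groups}
An admissible group $E$ over $k$ splits over an extension $k'/k$ of degree at most $3$. If $E$ preserves a curve $C$ of degree $d$ which contains no line, we can require in addition that $[k':k]$ divides $d$.
\end{theorem}

The proof occupies this section. We may assume that $E$ is minimal; let $G$ be its kernel. By Proposition~\ref{prop:minimal} there are three cases. In each of them we prove, for $n=2$ or $n=3$, that
\begin{itemize}
\item $E$ splits over an extension of degree dividing $n$, and
\item $E$ splits over $k$, if the curve $C$ is given and $n\nmid d$.
\end{itemize}
Since $n$ is prime, this gives both assertions.

\subsection{Trivial kernel}\label{sect:trivial}

If $G=1$, take $n=3$ and apply parts (a) and (c) of Lemma~\ref{lem:BS}.

\subsection{An invariant line}\label{sect:line}

Suppose that $E$ stabilizes a line $L$, and take $n=2$. By L\"uroth's theorem, $L/G\simeq\PP^1_K$. The group $\Gamma=E/G$ acts semilinearly on $L/G$. This is a twisted action, because a coordinate on $L/G$ is a rational function on $L$ and is therefore fixed by an open subgroup of $E$.

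By Lemma~\ref{lem:BS}(a), the action is standard over some $k'$ with $[k':k]\le2$. If $d$ is odd, we can take $k'=k$ by Lemma~\ref{lem:BS}(c). Indeed $L\not\subset C$, and the push-forward of $C\cdot L$ to $L/G$ is an invariant effective divisor of degree $d$.

The group $\Gamma_{k'}$ then fixes a point of $L/G$. In other words, the inverse image of $\Gamma_{k'}$ in $E$ stabilizes a $G$-orbit in $L$. It splits over $k'$ by Lemma~\ref{lem:flag}, and hence so does $E$.

\subsection{An invariant triangle}

Suppose that $E$ permutes the three coordinate points transitively and that $G$ is diagonal, and take $n=3$. The elements of $E$ are of the form $g\sigma$ with $g$ a monomial matrix. By transitivity, $E$ contains an element $e_0=tw\sigma_0$, where $t$ is diagonal and $w$ is a permutation matrix of order $3$. The elements of $G$ are represented by diagonal matrices of roots of unity, so $\sigma_0$ acts on $G$ as a power map and $\sigma_0(G)=G$. Since $e_0$ normalizes $G$, it follows that $w$ normalizes $G$.

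\subsubsection{A cubic extension is enough}

The ratios $\alpha/\beta$, for $\diag(\alpha,\beta,\gamma)\in G$, form a group $\mu_m$. As $w$ normalizes $G$, we have $\alpha^m=\beta^m=\gamma^m$ for every such element. For a monomial matrix $g$, let $g^{[m]}$ be obtained by raising each entry to the $m$-th power. The map $g\sigma\mapsto g^{[m]}\sigma$ is a homomorphism $E\to\Pi$ which kills $G$. It thus defines a twisted action of $\Gamma$ on the target of
\[\pi:\PP^2_K\to\PP^2_K,\qquad (x:y:z)\mapsto(x^m:y^m:z^m),\]
for which $\pi$ is $E$-equivariant.

Let $E'\subset E$ be the stabilizer of $(0:0:1)$. It contains $G$ and has index $3$, so it lies over a cubic extension $k'/k$. The twisted action of $\Gamma_{k'}$ fixes $(0:0:1)$, so it is standard by Lemma~\ref{lem:BS}(b). It stabilizes the line $L=\{z=0\}$, and therefore it fixes a point $q\in L$. By the choice of $m$, the fiber $\pi^{-1}(q)$ is a single $G$-orbit in $L$, and it is stable under $E'$. By Lemma~\ref{lem:flag}, $E'$ splits over $k'$, and hence so does $E$.

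\subsubsection{Degree coprime to $3$}

Assume that $3\nmid d$. We first show that $3\nmid|G|$. Otherwise $w$, which has order $3$, centralizes a non-trivial element of the Sylow $3$-subgroup of $G$. A non-trivial diagonal element of $\PGL_3(K)$ commuting with $w$ has the form $\diag(1,\omega,\omega^2)$, with $\omega$ a primitive cube root of unity. An equation $F$ of $C$ is an eigenvector for this matrix, so $b+2c$ has the same value modulo $3$ for all monomials $x^ay^bz^c$ occurring in $F$. Since $e_0$ preserves $C$, if $x^ay^bz^c$ occurs then so does $x^cy^az^b$. Hence
\[0\equiv(a+2b)-(b+2c)\equiv a+b+c=d\pmod 3,\]
a contradiction.

As $G$ is abelian, the extension $1\to G\to E\to\Gamma\to1$ of profinite groups has a class $\psi\in\H^2(\Gamma,G)$. We have just found a continuous section over $\Gamma_{k'}$, so $3\psi=\operatorname{cor}(\operatorname{res}\psi)=0$. But $\psi$ is also killed by $|G|$, so $\psi=0$ and there is a continuous section $\Gamma\to E$. Its image is closed of finite index, hence open, and by minimality it is all of $E$. Thus $G=1$, and $E$ splits over $k$ by \S\ref{sect:trivial}.

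This completes the proof of Theorem~\ref{thm:groups}.\qed

\section{Cycles and plane curves}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The stabilizer $E\subset\Pi$ of $Z$ is open and has kernel $\aut(\PP^2_K,Z)$, so it is admissible. It lies over $k_Z$ by definition of $k_Z$, and we may assume $k=k_Z$. Theorem~\ref{thm:groups} gives an extension $k'$ of the required degree and $h\in\PGL_3(K)$ with $h\Gamma_{k'}h^{-1}\subset E$. The cycle $h^{-1}(Z)$ is invariant under $\Gamma_{k'}$, so it is the base change of a cycle on $\PP^2_{k'}$.
\end{proof}

If $Z$ is a curve, we can scale an equation of $h^{-1}(Z)$ so that one coefficient is $1$, and then all its coefficients lie in $k'$.

Now let $Z=C$ be a smooth curve of degree $d\ge3$. It is irreducible, so it contains no line. Moreover $\aut(\PP^2_K,C)$ is finite and $k_Z=k_C$, for classical reasons. If $d\ge4$, the genus is at least $2$, and every isomorphism between smooth plane curves of degree $d$ is induced by a projective transformation \cite[Appendix A, \S1, Exercise 18]{ACGH}. If $d=3$, the group acts faithfully on the nine flexes, and isomorphic cubics are projectively equivalent to the same Weierstrass cubic. Theorem~\ref{thm:main} therefore gives an equation of $C$ over a field $k'$ with
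\begin{equation}\label{eq:smooth}
[k':k_C]\le3\quad\text{and}\quad [k':k_C]\mid d.
\end{equation}
This also holds for $d\le2$, since lines and smooth conics have equations over $\QQ$ in suitable coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:no6}]
If $d$ is coprime to $6$, then \eqref{eq:smooth} forces $k'=k_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are immediate. Assume (iii) and take $k=\RR$, so that $k_C=\RR$. The degree $[k':\RR]$ in \eqref{eq:smooth} is odd, hence $k'=\RR$.
\end{proof}

\begin{remark}\label{rmk:real}
The real case has a direct proof. Let $C\subset\PP^2_\CC$ be a curve of odd degree containing no line, with $\aut(\PP^2_\CC,C)$ finite, and let $\tau(x)=g\bar x$ preserve $C$. Replacing $\tau$ by an odd power, we may assume that its order is a power of $2$.

Suppose that $\tau^2\neq1$. The involution in $\langle\tau^2\rangle$ is linear and commutes with $\tau$, so its line $L$ of fixed points is stable under $\tau$. The divisor $C\cdot L$ has odd degree, so $\tau$ fixes one of its points. We can then choose coordinates in which $g$ is triangular. The matrix $g\bar g$ representing $\tau^2$ has positive real eigenvalues and finite order in $\PGL_3(\CC)$, so it is scalar, a contradiction.

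Hence $g\bar g=\lambda$ is a scalar. It is real because $g\bar g=\bar gg$, and positive because $\lambda^3=|\det g|^2$. After rescaling $g$, the map $v\mapsto g\bar v$ is an antilinear involution of $\CC^3$. In a basis of fixed vectors, $C$ has a real equation.
\end{remark}

\begin{remark}\label{rmk:lines}
The hypothesis on lines is used only in \S\ref{sect:line}, and it cannot be removed. Let $D$ be the smooth complex quartic of \cite[\S4]{AQ}: it has field of moduli $\RR$, no real model, and exactly one non-trivial automorphism. Let $L$ be the line fixed pointwise by this involution. The quintic $D+L$ has the same stabilizer in $\Pi$ as $D$. It therefore has finite automorphism group and field of moduli $\RR$, but no real equation in any coordinates.
\end{remark}

\end{document}
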